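\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Solutions of $gg^{\tau}=h$]{Counting the solutions of
$gg^{\tau}=h$ in $GL(n,q)$ by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fulman and Guralnick determined the distribution of the conjugacy class
of $gg^{\tau}$, where $g$ is uniform in $GL(n,q)$ and $g^{\tau}$ is its
inverse transpose. Their proof uses the characters of $GL(n,q)$,
Klyachko's model, Wall's symplectic class sizes, and identities for
Hall--Littlewood polynomials. We give a short proof by linear algebra,
valid for every class and in every characteristic. For fixed $h$ the
solutions of $gg^{\tau}=h$ are the invertible elements of a vector
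space, and one step of Gaussian elimination gives a three-term
recurrence for their proportion. The same argument gives the
distribution of the rational canonical form in finite symplectic groups.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $F$ be the field with $q$ elements. For $g \in GL(n,q)$, write $g'$
for the transpose and $g^{\tau}$ for the inverse of $g'$.

By work of Gow \cite{Go} for odd $q$, and of Howlett and Zworestine
\cite{HZ} for all $q$, the number of $g$ with $gg^{\tau}=h$ is the sum
of the values at $h$ of the irreducible characters of $GL(n,q)$. Gow and
Macdonald \cite{M} evaluated this sum at the identity. The main theorem
of Fulman and Guralnick \cite[Theorem 4.2]{FG} is a product formula for
every $h$. From it they deduce a cycle index, limit laws for
$gg^{\tau}$, and bounds on centralizer sizes. This paper gives an
elementary proof of their formula, stated below as Theorem \ref{main}.

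The proof in \cite{FG} expands the character sum by Klyachko's model
\cite{Kl}, inserts Wall's class sizes for symplectic groups \cite{W},
and evaluates the result by identities for Hall--Littlewood polynomials.
For even $q$ it needs a further computation with the irreducible
characters of $GL(n,q)$. Section 8 of \cite{FG} has a second approach,
through bilinear forms and Lang's theorem, which reduces the count to
symplectic class sizes when $\pm 1$ are not eigenvalues of $h$ (apart
from a simple eigenvalue $1$). It does not give the formula for
unipotent $h$ in characteristic $2$. We know of no earlier proof of the
full theorem other than the character theoretic one.

Our starting point is that $gg^{\tau}=h$ can be written as the
\emph{linear} equation $g=hg'$. So it is enough to find the dimension of
the space of all solutions, singular ones included, and the chance that
a random solution is invertible. With $h$ in rational canonical form,
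the blocks of a random solution on and above the diagonal are
independent. Searching the first block row for a pivot gives the
recurrence
\[ p_m=(1-t)\,p_{m-1}+t\,(1-Q^{1-m})\,p_{m-2}, \]
where $t$ is the chance that a diagonal block is singular and $1/Q$ is
the chance that an off-diagonal block is. The orthogonal, symplectic and
unitary factors in the formula all come from this recurrence. No forms
are classified, and characteristic $2$ needs no separate argument.
Beyond rational canonical form, the only result quoted is the order of a
centralizer in $GL(n,q)$.

Several ingredients are classical. The study of a bilinear form through
its asymmetry goes back to Wall \cite{W} and Riehm \cite{Ri}. The
primary decomposition, the splitting off of one or two cyclic summands,
the Toeplitz shape of a cyclic block, and the parity conditions in
Theorem \ref{main} all belong to that theory; see Szechtman's account
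\cite{Sz}. Symmetric and alternating matrices, which are the cases
$h=\pm 1$, were counted one row at a time by MacWilliams \cite{MW}.
Fixing an operator and counting the forms compatible with it is also the
approach of Brouwer, Gow and Sheekey \cite{BGS} to self-adjoint
nilpotent matrices. What we add is the use of the splitting on a random,
possibly degenerate, form. This reduces the whole theorem to a dimension
count for one cyclic block.

Section \ref{forms} sets up the space of forms. Section \ref{blocks}
makes the dimension count, then derives and solves the recurrence.
Section \ref{enumeration} assembles the formula. Section
\ref{symplectic}, which is not needed for Theorem \ref{main}, treats the
symplectic groups in the same way.

\section{Bilinear Forms with a Given Asymmetry} \label{forms}

We first fix notation. Let $R=F[z,z^{-1}]$. The letter $\phi$ always
denotes a monic irreducible polynomial other than $z$, and
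$Q=q^{\deg \phi}$. The monic polynomial whose roots are the inverses of
those of $\phi$ is written $\bar{\phi}$. \emph{Statements about $z+1$
apply only to odd $q$; for even $q$ this polynomial is regarded as
$z-1$.}

The dual $W^{\vee}=\Hom_F(W,F)$ of an $R$-module $W$ has the action
$(z\ell)(w)=\ell(z^{-1}w)$. Thus $\Hom_R(U,W^{\vee})$ is the space of
bilinear pairings $\beta : U\times W \to F$ which are \emph{invariant},
meaning that $\beta(zu,zw)=\beta(u,w)$. Comparing annihilators and
dimensions shows that the dual of $R/(\phi^i)$ is $R/(\bar{\phi}^i)$.

For an $R$-module $V$, let $L(V)$ be the vector space of $F$-bilinear
forms $b$ on $V$ such that
\begin{equation} \label{asym}
b(u,v)=b(v,zu) \qquad \text{for all } u,v \in V.
\end{equation}
Applying (\ref{asym}) twice shows that $b$ is invariant. If $U$ is a
submodule, then $b(U,v)=0$ if and only if $b(v,U)=0$, and the vectors
$v$ with this property form a submodule $U^{\perp}$. In particular the
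radical $V^{\perp}$ is a submodule. For finite $V$, let $N(V)$ be the
number of nondegenerate forms in $L(V)$, and put
\[ p(V)=N(V)/|L(V)|. \]
The zero module has $p(0)=1$.

Given $h \in GL(n,q)$, make the space $V=F^n$ of row vectors an
$R$-module by $zu=uh$. The form $b(u,v)=ugv'$ has $b(v,zu)=uhg'v'$, so
it lies in $L(V)$ exactly when $g=hg'$. Hence $N(V)$ is the number of
solutions of $gg^{\tau}=h$. It depends only on the class of $h$, which
has $|GL(n,q)|/|\Aut_R(V)|$ elements. So for $g$ uniform in $GL(n,q)$,
\begin{equation} \label{chance}
\mathrm{Prob}(gg^{\tau} \text{ is conjugate to } h)
=\frac{N(V)}{|\Aut_R(V)|}.
\end{equation}

The first lemma says that the blocks of a random form on and above the
diagonal are independent and uniform.

\begin{lemma} \label{independent}
If $V=V_1 \oplus \cdots \oplus V_l$ as $R$-modules, then taking the
blocks $b_{jk}=b|_{V_j \times V_k}$ for $j \leq k$ gives an isomorphism
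\[ L(V) \cong \bigoplus_j L(V_j) \oplus
\bigoplus_{j<k} \Hom_R(V_j,V_k^{\vee}). \]
\end{lemma}

\begin{proof}
On a diagonal block, (\ref{asym}) says that $b_{jj} \in L(V_j)$. For
$u \in V_j$ and $w \in V_k$ with $j<k$, it says that $b(w,u)=b(u,zw)$
and $b(u,w)=b(w,zu)$. The first equation defines $b_{kj}$ in terms of
$b_{jk}$, and the second then says exactly that $b_{jk}$ is invariant.
\end{proof}

The second lemma is the elimination step.

\begin{lemma} \label{pivot}
Let $V=U \oplus W$ be a finite $R$-module, and let $b$ be uniform in
$L(V)$. Conditional on any value of $b|_{U \times V}$ which is
nondegenerate on $U \times U$, the form $b$ is nondegenerate with
probability $p(W)$.
\end{lemma}

\begin{proof}
The given restriction determines $U^{\perp}$, and
$V=U \oplus U^{\perp}$. Thus $U^{\perp} \cong V/U \cong W$. By Lemma
\ref{independent} applied to $U \oplus U^{\perp}$, the restriction of
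$b$ to $U^{\perp}$ is conditionally uniform in $L(U^{\perp})$. It is
nondegenerate if and only if $b$ is.
\end{proof}

\section{Cyclic Blocks and the Recurrence} \label{blocks}

This section treats a polynomial with $\phi=\bar{\phi}$. For $i \geq 0$
put
\[ d_i=\dim_F L(R/(\phi^i)). \]

\begin{lemma} \label{cyclic}
We have $d_i=\lceil i/2 \rceil$ if $\phi=z-1$,
$d_i=\lfloor i/2 \rfloor$ if $\phi=z+1$, and $d_i=i \deg(\phi)/2$
otherwise.
\end{lemma}

\begin{proof}
Let $R$ act on sequences $s=(s_k)_{k \in \mathbb{Z}}$ in $F$ by
$(zs)_k=s_{k+1}$, and call $s$ \emph{symmetric} if $s_k=s_{1-k}$ for all
$k$. The invariant forms on $R$ are those given by
$b(z^j,z^k)=s_{k-j}$ for some $s$, and (\ref{asym}) says that $s$ is
symmetric. Since $b(z^j,f)=(fs)_{-j}$, an element $f \in R$ is in the
radical if and only if $fs=0$. So $d_i$ is the dimension of the space of
symmetric sequences killed by $\phi^i$.

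Suppose first that $\phi \neq z \pm 1$ or that $i$ is even. Then the
roots of $\phi^i$ fall into $r=i\deg(\phi)/2$ pairs
$\alpha,\alpha^{-1}$, so
\[ f=z^{-r}\phi^i=\prod (z+z^{-1}-\alpha-\alpha^{-1}) \]
is unchanged by $z \mapsto z^{-1}$. Hence $fs$ is symmetric whenever $s$
is, and then $fs=0$ if and only if $(fs)_k=0$ for all $k \geq 1$. A
symmetric sequence is freely specified by $s_1,s_2,\ldots$, and the
equation $(fs)_k=0$ expresses $s_{k+r}$ in terms of
$s_1,\ldots,s_{k+r-1}$. So $s_1,\ldots,s_r$ are free and determine the
rest, and $d_i=r$.

It remains to find $d_{2r+1}$ for $\phi=z \pm 1$. If $s$ is symmetric,
then so is $y=z^{-r}\phi^{2r}s$, and in particular $y_0=y_1$.

If $\phi=z-1$ and $\phi^2y=0$, then $\phi y$ is a constant sequence with
value $y_1-y_0=0$. Thus $\phi^{2r+2}s=0$ implies $\phi^{2r+1}s=0$, and
$d_{2r+1}=d_{2r+2}=r+1$.

If $\phi=z+1$ and $\phi y=0$, then $y_k=(-1)^ky_0$, so $y=0$ because $q$
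is odd. Thus $\phi^{2r+1}s=0$ implies $\phi^{2r}s=0$, and
$d_{2r+1}=d_{2r}=r$.
\end{proof}

We now look for a pivot among the largest blocks.

\begin{lemma} \label{recurrence}
Fix $i \geq 1$ and a finite $R$-module $W$ with $\phi^{i-1}W=0$. Put
$t=q^{d_{i-1}-d_i}$ and $p_m=p\big((R/(\phi^i))^m \oplus W\big)$, with
$p_{-1}=0$. Then for $m \geq 1$,
\begin{equation} \label{prec}
p_m=(1-t)\,p_{m-1}+t\,(1-Q^{1-m})\,p_{m-2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $V=C_1 \oplus \cdots \oplus C_m \oplus W$ with
$C_k \cong R/(\phi^i)$, and take $b$ uniform in $L(V)$. Let
$S=\phi^{i-1}C_1$, the unique minimal submodule of $C_1$. Invariance
gives $b(S,W)=b(C_1,\bar{\phi}^{i-1}W)=0$.

By Lemma \ref{independent}, the square blocks $b_{11},\ldots,b_{1m}$ are
independent. The left kernel of $b_{1k}$ is a submodule of $C_1$, so
$b_{1k}$ is singular if and only if $b(S,C_k)=0$. Thus $b_{11}$ is
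singular exactly when it comes from $L(C_1/S)$, which has probability
$t$. For $k>1$, the block $b_{1k}$ is uniform in
$\Hom_R(C_1,C_k^{\vee}) \cong R/(\phi^i)$. It is singular exactly when
it corresponds to a nonunit, which has probability $1/Q$. There are
three cases.

\begin{enumerate}
\item The block $b_{11}$ is nonsingular. This has probability $1-t$.
Put $U=C_1$.

\item The block $b_{11}$ is singular, but some $b_{1k}$ is not. This has
probability $t(1-Q^{1-m})$. Put $U=C_1 \oplus C_k$ for the least such
$k$. Then $b$ is nondegenerate on $U$. For otherwise the radical of
$b|_{U \times U}$ contains a nonzero vector killed by $\phi$, say $x+y$
with $x \in S$ and $y \in C_k$. As $S$ is the radical of $b_{11}$ or
lies in it, $b(C_1,y)=b(C_1,x+y)=0$, so $y=0$. Then $b(x,C_k)=0$, so
$x=0$, a contradiction.

\item All of $b_{11},\ldots,b_{1m}$ are singular. Then $b(S,V)=0$, and
$b$ is degenerate.
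\end{enumerate}

In the first two cases, the event that a given $U$ is chosen depends
only on $b|_{C_1 \times V}$, and so only on $b|_{U \times V}$. By Lemma
\ref{pivot}, the conditional probability that $b$ is nondegenerate is
$p_{m-1}$ in case (1) and $p_{m-2}$ in case (2).
\end{proof}

Only three values of $t$ will occur. We write
$(x)_m=(1-x)(1-x^2)\cdots(1-x^m)$.

\begin{lemma} \label{solve}
The solution of (\ref{prec}) is $p_m=p_0\,(1/Q)_m\,r_m$, where:
\begin{enumerate}
\item if $t=1$, then $r_m=1/(Q^{-2})_{m/2}$ for even $m$ and $r_m=0$ for
odd $m$;
\item if $t=1/Q$, then $r_m=1/(Q^{-2})_{\lfloor m/2 \rfloor}$;
\item if $t=Q^{-1/2}$, then $r_m=1/(-Q^{-1/2})_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $r_0=1$. Setting $r_{-1}=0$, it suffices to check that
\[ (1-Q^{-m})\,r_m=(1-t)\,r_{m-1}+t\,r_{m-2} \qquad (m \geq 1), \]
since multiplying by $p_0(1/Q)_{m-1}$ gives (\ref{prec}). This is clear
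in case (1). In case (2), for even $m$ we have
$r_{m-1}=r_{m-2}=(1-t^m)r_m$, while for odd $m$ we have $r_{m-1}=r_m$
and $r_{m-2}=(1-t^{m-1})r_m$. Either way both sides equal $(1-t^m)r_m$.
In case (3), $r_{m-2}=(1-(-t)^{m-1})r_{m-1}$, and both sides equal
$(1+(-t)^m)r_{m-1}$.
\end{proof}

\section{The Distribution of $gg^{\tau}$} \label{enumeration}

This section combines the lemmas. For a partition
$\lambda=(\lambda_1 \geq \lambda_2 \geq \cdots)$, let $|\lambda|$ be its
size, $m_i=m_i(\lambda)$ the multiplicity of the part $i$, and
$o(\lambda)$ the number of odd parts. Put
\[ n(\lambda)=\sum_k (k-1)\lambda_k=\sum_{j<k}\min(\lambda_j,\lambda_k). \]
An element $h$ has rational canonical form data $\{\lambda_{\phi}\}$ if
its module is $V=\bigoplus_{\phi} V_{\phi}$, where
$V_{\phi} \cong \bigoplus_j R/(\phi^{\lambda_j})$ for
$\lambda=\lambda_{\phi}$. Its centralizer is
$\prod_{\phi}\Aut_R(V_{\phi})$, and by \cite[Chapter II, (1.6)]{M},
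\begin{equation} \label{aut}
|\Aut_R(V_{\phi})|=Q^{2n(\lambda)+|\lambda|}\prod_i (1/Q)_{m_i}.
\end{equation}

Let $\epsilon=1$ for $\phi=z-1$, let $\epsilon=-1$ for $\phi=z+1$, and
let $\epsilon=0$ otherwise. Define
\[ B(\phi,\lambda)=
Q^{\,n(\lambda)+\frac{|\lambda|}{2}-\epsilon\frac{o(\lambda)}{2}} \cdot
\begin{cases}
\prod_i (q^{-2})_{\lfloor m_i/2 \rfloor} & \text{if } \phi=z \pm 1,\\[2pt]
\prod_i (-Q^{-1/2})_{m_i} & \text{if } \phi=\bar{\phi} \neq z \pm 1,\\[2pt]
\prod_i (1/Q)_{m_i}^{1/2} & \text{if } \phi \neq \bar{\phi}.
\end{cases} \]
This is the function $B$ of \cite{FG}. For $\phi \neq z \pm 1$ it is
written there with the group orders
$|U(m,Q^{1/2})|=Q^{m^2/2}(-Q^{-1/2})_m$ and
$|GL(m,Q)|^{1/2}=Q^{m^2/2}(1/Q)_m^{1/2}$, and the powers of $Q$ agree
because
\[ n(\lambda)+\frac{|\lambda|}{2}
=\sum_{j<i} j\,m_jm_i+\frac12\sum_i (i-1)m_i^2+\frac12\sum_i m_i^2 . \]

\begin{theorem}[Fulman and Guralnick \cite{FG}] \label{main}
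Let $q$ be any prime power, let $\{\lambda_{\phi}\}$ be the data of a
conjugacy class of $GL(n,q)$, and let $g$ be uniform in $GL(n,q)$.
Suppose that
\begin{enumerate}
\item $\lambda_{\phi}=\lambda_{\bar{\phi}}$ for every $\phi$;
\item $m_i(\lambda_{z-1})$ is even for every even $i$;
\item $m_i(\lambda_{z+1})$ is even for every odd $i$ (when $q$ is odd).
\end{enumerate}
Then $gg^{\tau}$ lies in this class with probability
\[ \prod_{\phi} \frac{1}{B(\phi,\lambda_{\phi})}. \]
If one of the conditions fails, the probability is $0$.
\end{theorem}

\begin{proof}
By (\ref{chance}), we must compute $N(V)/|\Aut_R(V)|$. We have
$\Hom_R(V_{\phi},V_{\psi}^{\vee})=0$ unless $\psi=\bar{\phi}$. So by
Lemma \ref{independent}, this ratio is the product of the ratios for the
summands $V_{\phi} \oplus V_{\bar{\phi}}$ with $\phi \neq \bar{\phi}$
and the summands $V_{\phi}$ with $\phi=\bar{\phi}$. We may assume that
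$V$ is one of these.

Let $V=V_{\phi} \oplus V_{\bar{\phi}}$ with $\phi \neq \bar{\phi}$. The
diagonal blocks vanish, so
$L(V) \cong \Hom_R(V_{\phi},V_{\bar{\phi}}^{\vee})$, and the
nondegenerate forms correspond to the isomorphisms. There are none
unless $\lambda_{\phi}=\lambda_{\bar{\phi}}$, in which case there are
$|\Aut_R(V_{\phi})|$. The ratio is then $1/|\Aut_R(V_{\bar{\phi}})|$,
which is
$1/\big(B(\phi,\lambda_{\phi})B(\bar{\phi},\lambda_{\bar{\phi}})\big)$
by (\ref{aut}).

Now let $V=V_{\phi}$ with $\phi=\bar{\phi}$, and write
$\lambda=\lambda_{\phi}$. There are $Q^{\min(a,c)}$ homomorphisms from
$R/(\phi^a)$ to $R/(\phi^c)$, so Lemmas \ref{independent} and
\ref{cyclic} give
\[ |L(V)|=Q^{n(\lambda)}\prod_j q^{d_{\lambda_j}}
=Q^{\,n(\lambda)+\frac{|\lambda|}{2}+\epsilon\frac{o(\lambda)}{2}}. \]
By Lemma \ref{cyclic}, the number $t_i=q^{d_{i-1}-d_i}$ is
\[ t_i=\begin{cases}
1 & \text{if } \epsilon=(-1)^i,\\
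1/Q & \text{if } \epsilon=(-1)^{i-1},\\
Q^{-1/2} & \text{if } \epsilon=0.
\end{cases} \]
Apply Lemmas \ref{recurrence} and \ref{solve} to each part size in turn,
starting with the largest. Writing $r_m(t)$ for the numbers in Lemma
\ref{solve}, we get $p(V)=\prod_i (1/Q)_{m_i}\,r_{m_i}(t_i)$. Hence by
(\ref{aut}),
\[ \frac{N(V)}{|\Aut_R(V)|}=\frac{|L(V)|\,p(V)}{|\Aut_R(V)|}
=Q^{-n(\lambda)-\frac{|\lambda|}{2}+\epsilon\frac{o(\lambda)}{2}}
\prod_i r_{m_i}(t_i). \]
This vanishes exactly when $m_i$ is odd for some $i$ with
$\epsilon=(-1)^i$, that is, when condition (2) or (3) fails. Otherwise
it equals $1/B(\phi,\lambda)$.
\end{proof}

{\bf Remark:} Equation (\ref{prec}) is the classical recurrence for the
Rogers--Szeg\H{o} polynomials (see \cite[Chapter 3]{A}), so
\[ p_m=p_0\sum_{k=0}^m \frac{(1/Q)_m}{(1/Q)_k(1/Q)_{m-k}}(-t)^k . \]
The cases $t=1$ and $t=1/Q$ of this sum appear in Section 2 of \cite{FG}
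as outputs of the Pieri rule. Here they are probabilities of
nondegeneracy.

\section{Rational Canonical Forms in Symplectic Groups} \label{symplectic}

The method also recovers \cite[Theorem 5.2 and Corollary 5.3]{FG}. For
odd $q$ these follow from Wall \cite{W}, and for even $q$ they were
obtained in \cite{FG} by character theory. Independence of the
characteristic for such counts of unipotent elements was also studied by
Lusztig \cite{L}. Let $B_{Sp}$ be defined like $B$, but with
$\epsilon=-1$ for $z-1$ as well as for $z+1$.

\begin{theorem}[\cite{W}, \cite{FG}] \label{Sp}
Let $n$ be even, and let $\{\lambda_{\phi}\}$ be the data of a conjugacy
class of $GL(n,q)$. If $\lambda_{\phi}=\lambda_{\bar{\phi}}$ for every
$\phi$, and $m_i(\lambda_{z \pm 1})$ is even for every odd $i$, then the
proportion of $Sp(n,q)$ lying in this class is
$\prod_{\phi} 1/B_{Sp}(\phi,\lambda_{\phi})$. Otherwise it is $0$.
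\end{theorem}

\begin{proof}
Redefine $L(V)$ as the space of invariant alternating forms on $V$, and
redefine $N$, $p$ and $d_i$ accordingly. Count in two ways the pairs
$(x,b)$, where $x$ is in the given class and $b$ is a nondegenerate
alternating form preserved by $x$. Since $GL(n,q)$ is transitive on
nondegenerate alternating forms, the required proportion is
$N(V)/|\Aut_R(V)|$.

Lemma \ref{independent} still holds, with $b_{kj}$ now defined by
$b(w,u)=-b(u,w)$. The proofs of Lemmas \ref{pivot} and \ref{recurrence}
are unchanged. In Lemma \ref{cyclic}, the symmetric sequences are
replaced by those with $s_0=0$ and $s_{-k}=-s_k$. These too are
preserved by $f$ and freely specified by $s_1,s_2,\ldots$, so again
$d_i=i\deg(\phi)/2$ when $\phi \neq z \pm 1$ or $i$ is even. For
$\phi=z \pm 1$, the sequence $y=z^{-r}\phi^{2r}s$ has $y_0=0$, so
$\phi y=0$ forces $y=0$. Hence $d_i=\lfloor i/2 \rfloor$ for both signs
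and in every characteristic. The proof of Theorem \ref{main} now applies
with $\epsilon=-1$ for $\phi=z \pm 1$.
\end{proof}

\end{document}
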